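# Almost commuting nilpotent matrices in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zoque found the irreducible components of the variety of solutions of $[X,Y]+ij=0$ with $X,Y$ nilpotent $n\times n$ matrices, $i$ a vector and $j$ a covector. We solve the same problem when $i$ and $j$ have sizes $n\times r$ and $r\times n$, for every $r$. We also allow arbitrary characteristic polynomials. In characteristic zero and for $2\le r\le n$, the pairs with characteristic polynomials $f,g$ and commutator of rank at most $r$ form a reduced Cohen–Macaulay scheme. It is irreducible unless $r=2$, $n\ge4$, and $f$ and $g$ are both squares. In that case it has exactly two components.

## 1. Introduction

Let $K$ be an algebraically closed field, $V=K^n$, and $\chi_X(z)=\det(z-X)$. For monic polynomials $f,g$ of degree $n$, define the schemes

$$N_r(f,g)=\{(X,Y,i,j):\ [X,Y]+ij=0,\ \chi_X=f,\ \chi_Y=g\},$$

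$$Z_r(f,g)=\{(X,Y):\ \operatorname{rk}[X,Y]\le r,\ \chi_X=f,\ \chi_Y=g\}.$$

Here $X,Y\in\operatorname{End}V$, $i\in\operatorname{Hom}(K^r,V)$ and $j\in\operatorname{Hom}(V,K^r)$. The rank condition is imposed by minors. The nilpotent cases are $N_{n,r}=N_r(z^n,z^n)$ and $Z_{n,r}=Z_r(z^n,z^n)$.

### Known results

* **Rank zero.** The variety $\mathcal C_n$ of commuting nilpotent pairs is irreducible of dimension $n^2-1$. This is due to Baranovsky [Ba] and Basili [Bas] with restrictions on the characteristic, and to Premet [Pr] in general.
* **Rank one.** Zoque [Zo] proved that $N_{n,1}$ has $n$ components, in characteristic $0$ or at least $n/2$. Premet's theorem removes this restriction.
* **No condition on eigenvalues.** For $r=1$ the components were found by Neubauer [Ne] and by Gan and Ginzburg [GG]. For $r\ge2$ the complex varieties are irreducible; see Hulek [Hu] and Jardim and Martins [JM].

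To my knowledge, neither the dimension nor the components of $N_{n,r}$ and $Z_{n,r}$ were known for general $n$ and any $r\ge2$. The rank one theory rests on simultaneous triangularization, which fails for $r\ge2$. The nilpotent quiver varieties of [BSV] impose different nilpotency conditions.

### Results

**Theorem A.** *Let $n\ge2$.*

1. *(Zoque) $N_{n,1}$ has $n$ irreducible components: $\{i=0\}$ and $\{j=0\}$, of dimension $n^2+n-1$, and $n-2$ others, of dimension $n^2+n-2$.*
2. *For $r\ge2$, the scheme $N_{n,r}$ is a complete intersection of dimension $n^2+2n(r-1)$.*
3. *For $r\ge3$, it is reduced and irreducible.*
4. *If $\operatorname{char}K=0$, then $N_{n,2}$ is reduced. One component is the closure of $\{[X,Y]=0,\ \operatorname{rk}i=1\}$. If $n=2$ or $n$ is odd, there is exactly one other component. If $n\ge4$ is even, there are exactly two others. They are distinguished by the parity of $\dim(\ker X^{n/2}\cap\ker Y^{n/2})$ at a general point.*

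**Theorem B.** *Let $2\le r\le n$, and assume $\operatorname{char}K=0$ if $r=2$. For all $f,g$, the scheme $Z_r(f,g)$ is reduced and Cohen–Macaulay, of pure dimension*
$$e_r=2n^2-2n-(n-r)^2.$$
*It has exactly two irreducible components if $r=2$, $n\ge4$, and $f$ and $g$ are both squares in $K[z]$. In every other case it is irreducible.*

Theorem A(2)–(4) and Theorem B are new. Our method also gives a short proof of A(1). We do not determine the components for $r=2$ in positive characteristic.

### Method and credit

Section 2 uses the stratification of [JM] and the ADHM complex [Na, Ch. 2]. Induction through the boundary of a moduli space is an idea familiar from [OG] and [EL].

For $r=2$ we construct a slice that meets every component in smooth points. The slice is governed by the fibre square of a residue map. The degree and étaleness of that map are special cases of results of Gendron and Tahar [GT]; we include direct proofs. The parity invariant uses a symmetric form, as in Barth's description of rank two bundles [Bar].

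Besides the theorem on $\mathcal C_n$, we use three standard facts.

* **(F1)** For a map between vector bundles of ranks $a,b$, each component of the locus of rank at most $q$ has codimension at most $(a-q)(b-q)$. If the base is Cohen–Macaulay and equality holds, this determinantal scheme is Cohen–Macaulay [HE].
* **(F2)** Suppose the top-degree forms of some polynomials form a regular sequence. Then the associated graded ring of the quotient by the polynomials is the quotient by those forms.
* **(F3)** In a nondegenerate complex quadratic space of dimension $2h$, the isotropic subspaces of dimension $h$ form two connected families. Reflections exchange the families. Two such subspaces $L,L'$ belong to the same family if and only if $\dim(L\cap L')\equiv h \pmod 2$.

## 2. The dimension, and the cases $r\ne2$

Put $d(n)=n^2+2n(r-1)$. The scheme $N_{n,r}$ is defined by $n^2+2n$ equations in $2n^2+2nr$ variables, so each component has dimension at least $d(n)$. We regard $N_{0,r}$ as a point.

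A point is *stable* if $\operatorname{im}i$ generates $V$ under $X,Y$. Let $V''$ be the largest $X,Y$-invariant subspace of $\ker j$. The point is *costable* if $V''=0$. Both conditions are open. They are exchanged by the involution
$$(X,Y,i,j)\mapsto(Y^T,X^T,j^T,i^T).$$

Let $B_k$ be the locus where $\dim V''=k$, and let $B=\bigcup_{k\ge1}B_k$. The data induced on $V/V''$ are costable.

Let $1\le k\le n$ and $m=n-k$, and let $C'$ be a component of $N_{m,r}$ that contains costable points. Write $B_k(C')$ for the set of points of $B_k$ whose quotient data are isomorphic to a point of $C'$. These sets cover $B$.

**Lemma 2.1.** *$B_k(C')$ is irreducible, of dimension $\dim C'+2km+k^2+rk-1$.*

*Proof.* Fix $V''$ and a complement $V'$, and write
$$X=\begin{pmatrix}X''&a\\0&X'\end{pmatrix},\quad Y=\begin{pmatrix}Y''&b\\0&Y'\end{pmatrix},\quad i=\begin{pmatrix}i''\\i'\end{pmatrix},\quad j=(0\ \ j').$$
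The conditions are that $(X'',Y'')\in\mathcal C_k$, that $(X',Y',i',j')$ is a costable point of $C'$, and that
$$X''b-bX'+aY'-Y''a+i''j'=0.\tag{1}$$

The left side of (1) is a linear function of $(a,b,i'')$, and it maps onto $\operatorname{Hom}(V',V'')$. Indeed, suppose $M:V''\to V'$ annihilates its image under the trace pairing. Then $MX''=X'M$, $MY''=Y'M$ and $j'M=0$. Costability gives $M=0$.

The solutions therefore form a vector bundle of rank $km+rk$ over an irreducible base of dimension $\dim C'+k^2-1$. Moving $V''$ by $GL(V)$ preserves irreducibility and adds $km$ to the dimension. ∎

**Lemma 2.2.** *Let $n\ge1$, and let $C$ be a component of $N_{n,r}$ whose stable locus $C^{st}$ is nonempty. Then $C^{st}\cap B$ is nonempty, and each of its components has dimension at least $\dim C-r+1$.*

*Proof.* Take a point of $C^{st}$. The filtration
$$F_0=\operatorname{im}i,\qquad F_{a+1}=F_a+XF_a+YF_a$$
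exhausts $V$. Split it as $V=\bigoplus V_a$, and let $h_\lambda$ act on $V_a$ by $\lambda^{-a}$. Since connected groups preserve components, the points
$$(\lambda h_\lambda Xh_\lambda^{-1},\ \lambda h_\lambda Yh_\lambda^{-1},\ i,\ \lambda^2jh_\lambda^{-1})$$
lie in $C$. Their limit at $\lambda=0$ is $(\operatorname{gr}X,\operatorname{gr}Y,i,0)$. It is stable and lies in $B$.

On $C^{st}\times\mathbb A^2$, with coordinates $x,y$ on the second factor, consider
$$V\xrightarrow{\ \alpha\ }V\oplus V\oplus K^r\xrightarrow{\ \beta\ }V,$$
$$\alpha(v)=((X-x)v,(Y-y)v,jv),\qquad \beta(v_1,v_2,c)=-(Y-y)v_1+(X-x)v_2+ic.$$
We have $\beta\alpha=0$. The image of $\beta$ is $X,Y$-invariant and contains $\operatorname{im}i$, so $\beta$ is surjective. Thus $\alpha$ maps a bundle of rank $n$ to the bundle $\ker\beta$ of rank $n+r$. By (F1), each component of its non-injectivity locus has codimension at most $r+1$.

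That locus is $(C^{st}\cap B)\times\{0\}$. Indeed, a nonzero vector in $\ker\alpha$ lies in $V''$, and nilpotency forces $x=y=0$. Conversely, $X$ and $Y$ commute on $V''$, so they have a common kernel vector there if $V''\neq0$. This gives the bound $\dim C+2-(r+1)$. ∎

**Proposition 2.3.** *Let $r\ge2$ and $n\ge1$. Every component $C$ of $N_{n,r}$ has dimension $d(n)$ and contains stable points. Each component of $C^{st}\cap B$ is dense in some $\overline{B_k(C')}$, and $k=1$ if $r\ge3$. In particular, $C$ contains some $B_k(C')$.*

*Proof.* By induction on $n$ and Lemma 2.1,
$$\dim B_k(C')=d(n)-k(r-2)-1\le d(n)-r+1.\tag{2}$$
By the involution, the unstable locus also has dimension less than $d(n)$. Hence $C^{st}\ne\emptyset$.

Lemma 2.2 and (2) now give $\dim C\le d(n)$. So $\dim C=d(n)$, and every component of $C^{st}\cap B$ has dimension $d(n)-r+1$. Such a component is dense in some $\overline{B_k(C')}$ for which (2) is an equality. If $r\ge3$, equality requires $k=1$. ∎

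This proves Theorem A(2).

**Proof of Theorem A(3).** Let $J$ be a nilpotent Jordan block with cyclic vector $u$, and let
$$p_0=(J,\ J,\ (u,Ju,0,\dots,0),\ 0).$$
We first show that $p_0$ is a smooth point of the scheme $N_{n,r}$.

At $J$, the differentials of the coefficients of $\chi$ correspond under the trace pairing to a basis of $K[J]$. Up to sign, this basis consists of the coefficients of $\operatorname{adj}(z-J)$. A linear relation among the differentials of the defining equations therefore gives $M\in\operatorname{End}V$ and $Q_1,Q_2\in K[J]$ with
$$Q_1=[M,J],\qquad Q_2=[J,M],\qquad Mu=MJu=0.$$
Then $Q_2u=0$, so $Q_2=0$. Hence $M$ commutes with $J$ and kills $u$, so $M=0$ and $Q_1=0$. Thus $p_0$ is smooth.

Now use induction on $n$. If $N_{n-1,r}$ is irreducible, so is $B_1$. By Proposition 2.3, every component of $N_{n,r}$ contains $\overline{B_1}$, and $\overline{B_1}$ contains every stable point of $B$. So every component passes through the smooth point $p_0$, and there is only one. A generically reduced complete intersection is reduced. ∎

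**Proof of Theorem A(1).** For $r=1$ and $n\ge1$, Lemma 2.2 shows that no point is both stable and costable. Applied to $V/V''$, this shows that stable points have $j=0$. By the involution, costable points have $i=0$.

For $m\ge1$, the costable locus of $N_{m,1}$ is therefore a dense open subset of $\{i=0\}\cong\mathcal C_m\times K^m$. By Lemma 2.1, $B_k$ is irreducible of dimension $n^2+n-2$ for $0<k<n$. Also $\overline{B_0}=\{i=0\}$ and $B_n=\{j=0\}$ are irreducible of dimension $n^2+n-1$.

On $B_1$ we have $i'=0$ and $X''=Y''=0$. Apply (1) to a common kernel vector $v\neq0$ of $X',Y'$. Since $j'v\ne0$, we get $i''=0$. Thus $B_1\subset\{i=0\}$.

Let $2\le k\le n-1$. Take a basis $v_1,\dots,v_n$ and put $v_0=0$. Set $Xv_a=v_{a-1}$ for all $a$. Set $Yv_a=v_{a-1}$ for $a>k$, and $Yv_a=0$ otherwise. With $i=-v_{k-1}$ and $j=v_{k+1}^*$, this is a point of $B_k$ with $[X,Y]\ne0$. So the closures of these $n-2$ strata are the remaining components. ∎

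## 3. A fibre product of residue maps

The statements in characteristic zero reduce to $K=\mathbb C$ by the Lefschetz principle. We take $K=\mathbb C$ in Sections 3, 4, 6 and 7.

For a matrix $D$, a column $u$ and a row $w$,
$$\chi_{D-uw}(z)=\chi_D(z)\bigl(1+w(z-D)^{-1}u\bigr).\tag{3}$$
Let $\mathbf 1$ be the column of ones. Let $\Gamma_f$ be the scheme of pairs $(x,w)\in\mathbb C^n\times\mathbb C^n$ such that $\operatorname{diag}(x)-\mathbf 1w$ has characteristic polynomial $f$. Its equations are
$$\prod_a(z-x_a)+\sum_aw_a\prod_{b\ne a}(z-x_b)=f(z).\tag{4}$$
Write $\Gamma_f(w)$ for its fibre over $w$.

**Lemma 3.1.** *The projection of $\Gamma_f$ to $w$-space is finite and flat of degree $n!$. Over a dense Zariski open set $G_f\subset(\mathbb C^*)^n$, it is a connected étale cover on which the $x_a$ are distinct and*
$$w_a=\frac{f(x_a)}{\prod_{b\ne a}(x_a-x_b)}.\tag{5}$$
*The function field of this cover is $\mathbb C(x_1,\dots,x_n)$.*

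*Proof.* The top-degree forms in $x$ of the equations (4) are the elementary symmetric polynomials, up to sign. By (F2), the coordinate ring is free of rank $n!$ over $\mathbb C[w]$.

Where the $x_a$ are distinct, (4) is equivalent to (5). It remains to see that the rest of $\Gamma_f$ has dimension less than $n$. Suppose the $x_a$ take $q<n$ distinct values, and divide (4) by $\prod(z-x_a)$. The left side then has only simple poles, so each repeated value is a root of $f$. This leaves at most $q-1$ parameters for $x$. The residues impose $q$ independent linear conditions on $w$. The total is at most $(q-1)+(n-q)=n-1$. ∎

Let $\Omega_q\subset(\mathbb C^*)^q$ be the set of points with distinct coordinates.

**Lemma 3.2.** *Let $l_1,\dots,l_q\ge1$ have sum $m$, and put $R_\xi=z^m/\prod_a(z-\xi_a)^{l_a}$. The map*
$$\Omega_q\to\mathbb C^q,\qquad \xi\mapsto(\operatorname{Res}_{\xi_a}R_\xi)_a$$
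*is étale.*

*Proof.* Let $\dot\xi$ lie in the kernel of the differential. The function
$$\dot R=R_\xi\sum_a\frac{l_a\dot\xi_a}{z-\xi_a}$$
vanishes at infinity and has zero residues. So it has a rational primitive $H$ with $H(0)=0$. This primitive is regular at infinity and has poles of order at most $l_a$ at the $\xi_a$. Thus $H$ has at most $m$ poles, but vanishes to order at least $m+1$ at $0$. Hence $H=0$ and $\dot\xi=0$. ∎

In particular, the map
$$\kappa:\Omega_n\to(\mathbb C^*)^n,\qquad \kappa_a(x)=\frac{x_a^n}{\prod_{b\ne a}(x_a-x_b)}$$
is étale. By Lemma 3.1, its fibres have at most $n!$ points. The fibre product
$$P_n=\{(x,y)\in\Omega_n\times\Omega_n:\ \kappa(x)=\kappa(y)\}$$
is smooth of pure dimension $n$.

**Proposition 3.3.** *Let $n\geq 2$. Then $P_n$ has at most two components if $n=2$ or $n$ is odd, and at most three if $n\ge4$ is even.*

*Proof.* We attach finitely many boundary points that meet all components, and then join these points by explicit paths.

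*Step 1: coordinates.* Put $t_a=x_a/x_{a-1}$ for $2\le a\le n$. For $b<c$, put $t_{b,c}=t_{b+1}\cdots t_c=x_c/x_b$. Let $T\subset\mathbb C^{n-1}$ be the open set where all $t_{b,c}\ne1$, and let $T^\circ=T\cap(\mathbb C^*)^{n-1}$. The coordinates $(x_1,t)$ identify $\Omega_n$ with $\mathbb C^*\times T^\circ$.

Direct division gives $\kappa_a/\kappa_{a-1}=-t_a^aU_a(t)$, where
$$U_a(t)=\prod_{b<a-1}\frac{1-t_{b,a-1}}{1-t_{b,a}}\ \prod_{b>a}\frac{1-t_{a-1,b}}{1-t_{a,b}}.$$
Each $U_a$ is a unit on $T$, and $U_a(0)=1$. Put $\Phi(t)=(t_a^aU_a(t))_{a=2}^n$. Since $\kappa$ is homogeneous of degree one, $\Phi$ is étale on $T^\circ$, with fibres of size at most $n!$. Moreover $P_n\cong\mathbb C^*\times Q$, where
$$Q=\{(t,t')\in T^\circ\times T^\circ:\ \Phi(t)=\Phi(t')\}.$$
Write $t'_a=\eta_at_a$. This identifies $Q$ with the open subset $\{t\in T^\circ\}$ of
$$\widehat Q=\{(t,\eta)\in T\times(\mathbb C^*)^{n-1}:\ \eta t\in T,\ \ \eta_a^aU_a(\eta t)=U_a(t)\text{ for all }a\}.$$
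Call the points of $\widehat Q$ with $t=0$ *corners*. At a corner, $\eta_a=\exp(2\pi\sqrt{-1}\,\mu_a/a)$. So corners are labelled by
$$\mu=(\mu_2,\dots,\mu_n)\in\prod_{a=2}^n\mathbb Z/a.$$

*Step 2: the closure of every component of $Q$ contains a corner.* In the local coordinates $t_aU_a^{1/a}$ at $0$, the map $\Phi$ raises the $a$-th coordinate to the $a$-th power. So every small point of $(\mathbb C^*)^{n-1}$ has $n!$ preimages near $0$. It has no others in $T^\circ$. Thus, for sequences in $T^\circ$, $\Phi(t)\to0$ implies $t\to0$.

A component of $Q$ is étale over $(\mathbb C^*)^{n-1}$, so its image is dense. Choose a sequence in it with $\Phi(t)=\Phi(t')\to0$. Then $t,t'\to0$, and hence $\eta_a^a\to1$. A subsequence converges to a corner.

*Step 3: paths between corners.* Consider the axis on which $t_c=\tau$ and all other $t_a$ vanish. On it, $U_{c+1}=1-\tau$ and $U_{c-1}=(1-\tau)^{-1}$, and all other $U_a$ equal $1$. Here and below, indices outside $\{2,\dots,n\}$ are ignored. Over this axis the equations of $\widehat Q$ are
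$$\eta_{c+1}^{c+1}=\frac{1-\tau}{1-\eta_c\tau},\qquad \eta_{c-1}^{c-1}=\frac{1-\eta_c\tau}{1-\tau},\qquad \eta_a^a=1\quad(a\ne c\pm1).$$
Their Jacobian with respect to $\eta$ is invertible. So $\widehat Q\to T$ is étale at every point over the axis. Each such point lies in the closure of exactly one component of $Q$, and that component is constant along paths of such points.

Suppose $\mu_c\ne0$, so that $\eta_c\ne1$. Let $\tau$ follow a loop based at $0$ with winding number $1$ about $1$ and $0$ about $\eta_c^{-1}$. Lifting this loop gives the move
$$M_c:\quad \mu_{c-1}\mapsto\mu_{c-1}-1,\qquad \mu_{c+1}\mapsto\mu_{c+1}+1\qquad(\text{allowed when }\mu_c\ne0).$$
The number of components of $Q$ is therefore at most the number of classes of labels under these moves and their inverses.

*Step 4: counting classes.* The zero label is one class. For $n=2$ there is only one other label. For $n=3$, the move $M_2$ joins the three labels $(1,*)$, and $M_3$ joins $(0,1)$ and $(0,2)$ to them.

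Let $n\ge4$, and put $\sigma(\mu)=\sum_{a\text{ even}}\mu_a\in\mathbb Z/2$. Every move preserves $\sigma$, except that $M_n$ changes it when $n$ is odd.

Let $\mu\ne0$, and let $b$ be the largest index with $\mu_b\ne0$. Suppose $b\ge4$. If $\mu_{b-1}=0$, apply $M_b$ exactly $b+1$ times. This leaves $\mu_{b+1}$ and $\sigma$ unchanged, and makes $\mu_{b-1}=-2\ne0$ in $\mathbb Z/(b-1)$. Now that $\mu_{b-1}\neq0$, apply $M_{b-1}$ until $\mu_b=0$. Repeating this, we reach a nonzero label $(\mu_2,\mu_3,0,\dots,0)$ with the same $\sigma$.

If $\sigma=1$, then $\mu_2=1$, and $M_2$ leads to $(1,0,\dots,0)$. If $\sigma=0$, the two possible labels are joined by the following moves on the first three coordinates:
$$(0,1,0)\xrightarrow{M_3}(1,1,1)\xrightarrow{M_2}(1,2,1)\xrightarrow{M_3^{-1}}(0,2,0).$$
So all nonzero labels with the same $\sigma$ are equivalent. If $n$ is odd, applying $M_n$ to $(0,\dots,0,1)$ joins the two values of $\sigma$. ∎

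## 4. A slice meeting every component of $N_{n,2}$

Write $i_1,i_2$ for the columns of $i$, and $j_1,j_2$ for the rows of $j$. For $x\in\Gamma_f(w)$ and $y\in\Gamma_g(w)$, put $A=\operatorname{diag}(x-y)$. Define a point $p(x,y)$ by
$$X=\operatorname{diag}(x)-\mathbf 1w,\quad Y=\operatorname{diag}(y)-\mathbf 1w,\quad (i_1,i_2)=(\mathbf 1,A\mathbf 1),\quad (j_1,j_2)=(-wA,w).\tag{6}$$
Since $[X,Y]=\mathbf 1wA-A\mathbf 1w$, this point lies in $N_2(f,g)$.

Suppose that $x$ and $y$ each have distinct coordinates and that all $w_a\ne0$. Then:

* $\mathbf 1$ is cyclic for $X$ and for $Y$, because it is cyclic for $\operatorname{diag}(x)$ and $\operatorname{diag}(y)$.
* $p(x,y)$ is costable, because an $X$-invariant subspace of $\ker w$ is $\operatorname{diag}(x)$-invariant and hence zero.
* If $A$ is not scalar, then $i$, $j$ and $[X,Y]$ have rank two.

These remarks apply to $(x,y)\in P_n$, with $f=g=z^n$ and $w=\kappa(x)$.

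For any point of $N_{n,2}$, put
$$u=i_1,\quad w=j_2,\quad A=X-Y,\quad D=X+uw,\quad D'=Y+uw.$$
Let $E\subset N_{n,2}$ be the locally closed subscheme defined by the $n$ equations $i_2=Au$ and the open condition that $u$ is cyclic for both $D$ and $D'$.

On $E$ we have $[D,D']=-u(j_1+wA)$. Since $\operatorname{tr}(D^c[D,D'])=0$, we get $(j_1+wA)D^cu=0$ for all $c\ge 0$. Hence $j_1=-wA$ and $[D,D']=0$. This argument works over any $\mathbb C$-algebra, and the construction is reversible. By (3), $E$ is therefore the scheme of quadruples $(D,D',u,w)$ such that $[D,D']=0$, the vector $u$ is cyclic for both matrices, and
$$1+w(z-D)^{-1}u=\frac{z^n}{\chi_D(z)},\qquad 1+w(z-D')^{-1}u=\frac{z^n}{\chi_{D'}(z)}.\tag{7}$$

Let $E^{gen}=GL(V)\cdot\{p(x,y):(x,y)\in P_n\}\subset E$.

**Lemma 4.1.** *We have $\dim(E\setminus E^{gen})<n^2+n$. Every point of $E^{gen}$ is a smooth point of the scheme $N_{n,2}$.*

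*Proof.* Each of $D,D'$ is a polynomial in the other, so they have the same generalized eigenspaces. Take one of these, with eigenvalues $\xi$ for $D$ and $\xi'$ for $D'$. Since $u$ is cyclic, $w(z-D)^{-1}u$ is regular at $\xi$ if and only if $w$ vanishes on this space. By (7), this happens if and only if $\xi=0$. In the same way, it happens if and only if $\xi'=0$.

So $V=V_0\oplus V_1\oplus\dots\oplus V_q$, where both matrices are nilpotent on $V_0$, and their eigenvalues on the other summands form points $\xi,\xi'\in\Omega_q$. Fix the dimensions $l_a=\dim V_a$, allowing $l_0=0$. Let $u_a$ be the component of $u$ in $V_a$. We count parameters up to conjugation.

The point $\xi$ determines $(D,u)$ up to conjugation, and then (7) determines $w$. For $a\ge1$, the residues of the two sides of (7) at $\xi_a$ and at $\xi'_a$ all equal $wu_a$. By Lemma 3.2, the pair $(\xi,\xi')$ therefore depends on at most $q$ parameters. With $\xi_0=\xi_0'=0$, we can write
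$$D'|_{V_a}=\xi'_a+\sum_{c=1}^{l_a-1}\gamma_{a,c}(D-\xi_a)^c.$$
The total number of parameters is at most
$$q+\sum_{a\ge1}(l_a-1)+\max(l_0-1,0).$$
This is $n-1$ if $l_0>0$, and $n$ if $l_0=0$.

If $l_a\ge2$ for some $a\ge1$, then
$$w(D'-\xi_a')^{l_a-1}u_a=\gamma_{a,1}^{\,l_a-1}\,w(D-\xi_a)^{l_a-1}u_a.$$
The two expressions involving $w$ are leading Laurent coefficients in (7). They are nonzero and are determined by $\xi'$ and $\xi$. So $\gamma_{a,1}$ has finitely many possible values, and the count drops by one.

The only remaining case is $l_0=0$ and $l_1=\dots=l_n=1$, which is $E^{gen}$. This proves the first assertion.

Now consider a first-order deformation of $p(x,y)$ in $E$. After conjugation, $D$ is diagonal and $u=\mathbf 1$. Then $D'$ is diagonal too, and (7) says that the deformation comes from a tangent vector to $P_n$. So the tangent space of $E$ has dimension at most $n^2+n$. Since $E$ is locally cut out by $n$ equations, the tangent space of $N_{n,2}$ has dimension at most $n^2+2n$. This is the dimension of $N_{n,2}$. ∎

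**Proposition 4.2.** *For $n\ge1$, every component of $N_{n,2}$ meets $E^{gen}$. Consequently, $N_{n,2}$ is reduced and has at most as many components as $P_n$.*

*Proof.* We use induction on $n$. By Proposition 2.3, a component $C$ contains some $B_k(C')$, where $C'$ is a component of $N_{m,2}$ and $m=n-k<n$. By induction, $C'$ contains $p(x,y)$ for some $(x,y)\in P_m$. If $m=0$, these data are empty.

Let $J$ be a nilpotent Jordan block of size $k$, with cyclic vector $u''$. Put
$$D=J\oplus\operatorname{diag}(x),\quad D'=J\oplus\operatorname{diag}(y),\quad u=(u'',\mathbf 1),\quad w=(0,\kappa(x)).$$
The vector $u$ is cyclic for $D$ and $D'$, and (7) holds. So this is a point of $E$. The first summand is $X,Y$-invariant and is killed by $j$, and the quotient is the costable point $p(x,y)$. Hence the point lies in $B_k(C')\subset C$.

Thus $C\cap E$ is nonempty. It is locally cut out of $C$ by $n$ equations, so it has dimension at least $n^2+n$. By Lemma 4.1, it meets $E^{gen}$.

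Every component of the complete intersection $N_{n,2}$ now contains a smooth point, so the scheme is reduced. Each component of $P_n$ sweeps out an irreducible set of smooth points, and such a set meets only one component of $N_{n,2}$. This gives the bound. ∎

## 5. Other characteristic polynomials, and forgetting $i$ and $j$

**Lemma 5.1.** *For $r\ge2$, the scheme $N_r(f,g)$ is a complete intersection of dimension $d(n)$. It is reduced and irreducible if $r\ge3$. It is reduced if $r=2$ and $\operatorname{char}K=0$.*

*Proof.* The top-degree forms of its equations are the equations of $N_{n,r}$. These form a regular sequence by Proposition 2.3. By (F2), the associated graded ring of $K[N_r(f,g)]$ is $K[N_{n,r}]$. Being reduced and being a domain both pass from the associated graded ring to the ring itself. Now apply Theorem A(3) and Proposition 4.2. ∎

For $n=r=2$, the scheme $Z_2(f,g)$ is a product of two integral affine quadric surfaces, so Theorem B holds. For larger $n$ we use the following lemma.

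**Lemma 5.2.** *Assume the hypotheses of Theorem B, and let $n\ge3$. Then $Z_r(f,g)$ is reduced and Cohen–Macaulay, of pure dimension $e_r$. Its components correspond bijectively to the components of $N_r(f,g)$ on which $[X,Y]$ has generic rank $r$.*

*Proof.* Over the open subscheme of $Z_q(f,g)$ where the commutator has rank exactly $q$, the map $N_q(f,g)\to Z_q(f,g)$ is a principal $GL_q$-bundle. For $2\le q\le n$, this locus therefore has dimension at most
$$n^2+2n(q-1)-q^2=e_q.$$
These numbers increase strictly with $q$.

Over a pair with commutator of rank one, the fibre of $N_2(f,g)$ has dimension at least $n+2$: take any injective $i$ whose image contains $\operatorname{im}[X,Y]$. Over a commuting pair, the fibre has dimension at least $2n+1$: take $i$ of rank one and any $j:V\to\ker i$. So the locus of rank at most one has dimension at most $n^2+n-2<e_2$.

The equations $\chi_X=f$ and $\chi_Y=g$ define a complete intersection of dimension $2n^2-2n$. Its subscheme $Z_r(f,g)$ contains a diagonal pair, so it is nonempty. By (F1), each of its components has dimension at least $e_r$. Hence the locus of rank $r$ is dense, the dimension is exactly $e_r$, and the scheme is Cohen–Macaulay.

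The principal bundle and Lemma 5.1 show that it is generically reduced, hence reduced. The principal bundle also gives the bijection. ∎

Lemmas 5.1 and 5.2 prove Theorem B for $r\ge3$. It remains to count components for $r=2$.

## 6. The parity invariant

Let $n=2h\ge4$ and $f=\varphi^2$. Suppose $X$ is cyclic, has characteristic polynomial $f$, and is self-adjoint for a nondegenerate symmetric form. Then $\ker\varphi(X)=\operatorname{im}\varphi(X)$ is isotropic of dimension $h$.

For $w\in G_f$ and $x\in\Gamma_f(w)$, this applies to $X=\operatorname{diag}(x)-\mathbf 1w$ and the form $\operatorname{diag}(w)$. The two families in (F3) thus divide $\Gamma_f(w)$ into two subsets, which we call its *halves*.

**Lemma 6.1.** *Each half has $n!/2$ elements. Monodromy along a loop in $G_f$ exchanges the halves if the loop changes the sign of $\sqrt{w_1\cdots w_n}$, and preserves them otherwise.*

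*Proof.* Choose a column $v$ with $v_a^2=w_a$. The matrix $\operatorname{diag}(v)$ carries our form to the standard one, and conjugates $X$ to $\operatorname{diag}(x)-vv^T$. Label the two families for the standard form by $\pm1$. We obtain a locally constant sign $\epsilon(x,v)$.

Changing the sign of one $v_a$ conjugates the matrix by a reflection, so it reverses $\epsilon$. This gives the statement on monodromy.

The sum $\sum_{x\in\Gamma_f(w)}\epsilon(x,v)$ is locally constant on a Zariski open subset of $v$-space, so it is constant. It also changes sign with $v_1$. Hence it is zero. ∎

**Proposition 6.2.** *Let $n\ge4$, $f=\varphi^2$ and $g=\psi^2$. Then $N_2(f,g)$ has at least two components on which the commutator has generic rank two. The number*
$$\delta=\dim(\ker\varphi(X)\cap\ker\psi(Y))$$
*is generically even on one of them and generically odd on another.*

*Proof.* Let $\widetilde N$ be the variety of tuples $(X,Y,i,j,s)$ satisfying the following conditions:

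* $(X,Y,i,j)\in N_2(f,g)$;
* $s$ is an invertible symmetric matrix, and $sX$ and $sY$ are symmetric;
* $j_1=-i_2^Ts$ and $j_2=i_1^Ts$;
* $i_1$ is cyclic for $X$ and for $Y$, and $\operatorname{rk}[X,Y]=2$.

Use $s,sX,sY,i$ as coordinates; there are $3n(n+1)/2+2n$ of them. The characteristic polynomials impose $2n$ equations. The matrix $s([X,Y]+ij)$ is automatically skew-symmetric, so its vanishing imposes $n(n-1)/2$ equations. The remaining conditions are open. Hence every component of $\widetilde N$ has dimension at least $n^2+2n$.

The map $\widetilde N\to N_2(f,g)$ is injective, because the identities $(X^ci_1)^Ts=j_2X^c$ determine $s$. So each component of $\widetilde N$ maps onto a dense constructible subset of a component of $N_2(f,g)$. By (F3), the parity of $\delta$ is locally constant on $\widetilde N$.

It remains to show that both parities occur. Take $w\in G_f\cap G_g$ and $x\in\Gamma_f(w)$. The trace of $\operatorname{diag}(x-y)=X-Y$ is fixed by $f$ and $g$, so this matrix is scalar for at most one $y\in\Gamma_g(w)$. For every other $y$, the point $p(x,y)$ with $s=\operatorname{diag}(w)$ lies in $\widetilde N$. By Lemma 6.1, we can choose such a $y$ in either half. ∎

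**Proof of Theorem A(4).** The locus $\{[X,Y]=0,\ \operatorname{rk}i=1\}$ in $N_{n,2}$ is irreducible of dimension
$$(n^2-1)+(n+1)+n=n^2+2n.$$
So its closure is a component. There is at least one other component, because $p(x,y)$ has nonzero commutator for $(x,y)\in P_n$ with $x\ne y$. For even $n\ge4$, Proposition 6.2 gives at least two others, with the stated parities. Propositions 3.3 and 4.2 give the matching upper bounds and reducedness. ∎

Write $\pi(x,y)$ for the pair $(X,Y)$ in (6), and abbreviate $\Gamma=\Gamma_{z^n}$. For even $n\ge4$, Lemma 5.2 shows that $Z_{n,2}$ has two components. We can name them $S^+$ and $S^-$ so that the following holds.

**(∗)** *Let $w\in G_{z^n}$, and let $x,y\in\Gamma(w)$ be distinct. If they lie in the same half, then $\pi(x,y)\in S^+\setminus S^-$. Otherwise $\pi(x,y)\in S^-\setminus S^+$.*

Indeed, $p(x,y)$ lifts to $\widetilde N$, so it lies on the component with its own parity. By Lemma 4.1 it is a smooth point, so it lies on no other.

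## 7. End of the proof of Theorem B

Let $n\ge3$, and let $c(f,g)=c(g,f)$ be the number of components of $Z_2(f,g)$.

**Lemma 7.1.** *We have $c(f,g)\le c(z^n,g)$.*

*Proof.* Put $f_\lambda(z)=\lambda^nf(z/\lambda)$, so that $f_0=z^n$. Let $\mathcal Z\to\mathbb A^1$ be the family with fibres $Z_2(f_\lambda,g)$. For a component $Z$ of $Z_2(f,g)$, let $\widehat Z\subset\mathcal Z$ be the closure of
$$\{(\lambda X,Y,\lambda):\ (X,Y)\in Z,\ \lambda\ne0\}.$$
It has dimension $e_2+1$. Its fibre over $0$ contains points $(0,Y)$, so it is nonempty and of pure dimension $e_2$. That fibre is therefore a union of components of $Z_2(z^n,g)$.

At a smooth point of $Z_2(z^n,g)$, the tangent space of $\mathcal Z$ has dimension at most $e_2+1$. So at most one $\widehat Z$ passes through it. Since $Z_2(z^n,g)$ is reduced, the special fibres of different $\widehat Z$ have no component in common. ∎

By symmetry,
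$$c(f,g)\le c(f,z^n)\le c(z^n,z^n).$$
By Theorem A(4) and Lemma 5.2, the last number is $1$ for odd $n$ and $2$ for even $n$. This settles odd $n$. Together with Proposition 6.2, it also settles the case where $f$ and $g$ are both squares. The next proposition completes the proof.

**Proposition 7.2.** *Let $n\ge4$ be even. If $c(f,z^n)=2$, then $f$ is a square.*

*Proof.* By the proof of Lemma 7.1, we can name the components $Z^+,Z^-$ of $Z_2(f,z^n)$ so that $\widehat Z^\pm$ has special fibre $S^\pm$. Scaling $Y$ preserves each $Z^\pm$. So the fibre of $\widehat Z^\pm$ over $\lambda\ne0$ is $\lambda Z^\pm$, with both matrices scaled.

Choose a dense Zariski open set $G\subset G_f\cap G_{z^n}$ with the following property: on each connected component of $\Gamma_f\times_G\Gamma$, the closed condition $\pi(x,y)\in Z^+$ holds everywhere or nowhere. This only requires removing the images of finitely many closed sets of dimension less than $n$. For $w\in G$ and $x\in\Gamma_f(w)$, put
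$$R(x)=\{y\in\Gamma(w):\ \pi(x,y)\in Z^+\}.$$
The assignment $x\mapsto R(x)$ commutes with monodromy.

Fix $w^0\in G$, and let $w=w^0/\lambda$. For small $\lambda\ne0$ we have $w\in G$, and
$$\lambda\,\Gamma_f(w)=\Gamma_{f_\lambda}(w^0),\qquad \lambda\,\Gamma(w)=\Gamma(w^0).$$
The second identification preserves the partition into halves.

The fibre $\Gamma(w^0)$ consists of $n!$ reduced points. By the implicit function theorem, each $x\in\Gamma(w^0)$ deforms to a point $x(\lambda)\in\Gamma_{f_\lambda}(w^0)$. These are all $n!$ points of that fibre.

Let $y\in\Gamma(w^0)$ with $y\ne x$. The point $(\pi(x(\lambda),y),\lambda)$ lies in $\widehat Z^+\cup\widehat Z^-$. By (∗), its limit as $\lambda\to0$ lies in exactly one of these closed sets. Hence, for small $\lambda\neq0$, the pair $\pi(x(\lambda)/\lambda,\,y/\lambda)$ lies in $Z^+$ if and only if $x$ and $y$ belong to the same half.

So, for this $w$, every set $R(\cdot)$ differs from one half of $\Gamma(w)$ in at most one element. That half is unique, because each half has $n!/2\ge12$ elements. We obtain a monodromy-equivariant map from $\Gamma_f(w)$ to the set of the two halves of $\Gamma(w)$.

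By Lemma 6.1, the double cover of $G$ defined by $\sqrt{w_1\cdots w_n}$ therefore splits after pullback to $\Gamma_f$. By Lemma 3.1, this means that
$$w_1\cdots w_n=\pm\frac{\prod_af(x_a)}{\prod_{a<b}(x_a-x_b)^2}$$
is a square in $\mathbb C(x_1,\dots,x_n)$. Hence every root of $f$ has even multiplicity. ∎

## References

* [Ba] V. Baranovsky, *The variety of pairs of commuting nilpotent matrices is irreducible*, Transform. Groups 6 (2001).
* [Bar] W. Barth, *Moduli of vector bundles on the projective plane*, Invent. Math. 42 (1977).
* [Bas] R. Basili, *On the irreducibility of commuting varieties of nilpotent matrices*, arXiv:math/0301215.
* [BSV] T. Bozec, O. Schiffmann, E. Vasserot, *On the number of points of nilpotent quiver varieties over finite fields*, arXiv:1701.01797.
* [EL] G. Ellingsrud, M. Lehn, *Irreducibility of the punctual quotient scheme of a surface*, Ark. Mat. 37 (1999).
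* [GG] W. L. Gan, V. Ginzburg, *Almost-commuting variety, D-modules, and Cherednik algebras*, Int. Math. Res. Pap. (2006).
* [GT] Q. Gendron, G. Tahar, *Isoresidual fibration and resonance arrangements*, arXiv:2007.14872.
* [HE] M. Hochster, J. A. Eagon, *Cohen–Macaulay rings, invariant theory, and the generic perfection of determinantal loci*, Amer. J. Math. 93 (1971).
* [Hu] K. Hulek, *A remark on certain matrix varieties*, Linear and Multilinear Algebra 10 (1981), 169–172.
* [JM] M. Jardim, R. V. Martins, *The ADHM variety and perverse coherent sheaves*, arXiv:1005.0807.
* [Na] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, Amer. Math. Soc., 1999.
* [Ne] M. G. Neubauer, *The variety of pairs of matrices with rank$(AB-BA)\le1$*, Proc. Amer. Math. Soc. 105 (1989), 787–792.
* [OG] K. O'Grady, *Moduli of vector bundles on projective surfaces: some basic results*, Invent. Math. 123 (1996).
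* [Pr] A. Premet, *Nilpotent commuting varieties of reductive Lie algebras*, Invent. Math. 154 (2003).
* [Zo] E. Zoque, *On the variety of almost commuting nilpotent matrices*, arXiv:0903.2032.
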